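# On the four-derivative effective action of warped flux compactifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the effective action for four dimensional gravity coupled to a spacetime dependent overall Kähler modulus of type IIB flux compactifications, to fourth order in derivatives and exactly in the warping. Massive Kaluza-Klein modes add a single term, the square of the Weyl tensor. Its coefficient is positive, independent of the modulus, and given by an explicit integral of the warp factor. We obtain the corrected equations directly from ten dimensions, allowing all supergravity fields and the branes to respond, and then recover them from the action. As a consequence, the two-derivative theory is a consistent truncation only for a constant warp factor. The coefficient agrees with an exact ten dimensional solution and with the holographic Weyl anomaly.

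## 1 Introduction

Cosmological applications of string theory rely on four dimensional effective actions in which moduli move. The best studied setting is type IIB theory on a Calabi-Yau manifold with imaginary self-dual (ISD) fluxes [1] (GKP), which underlies the de Sitter construction of [2]. These backgrounds are warped, so it is not obvious that the effective equations agree with the ten dimensional ones. Buchel [3] demonstrated such agreement for gravity coupled to the overall Kähler modulus $\sigma$, assuming that $\sigma$ is constant and spacetime is maximally symmetric.

A moving modulus is harder to treat. It enters as an additive shift of the warp factor [4,5,6]. Kodama and Uzawa [5] found that, within their ansatz, most solutions of the four dimensional theory have no ten dimensional counterpart. Koyama, Koyama and Arroja [7] let the four dimensional metric depend on the compact coordinates, and recovered the nonlinear two-derivative equations from a gradient expansion. Frey, Torroba, Underwood and Douglas [8] constructed the linearized mode, its Kähler potential, and a nonlinear wave solution. Later work determined the warped Kähler potential of the other Kähler moduli [9], warping corrections to the off-shell potential [10], and the effect of gaugino condensation on the linearized mode [11].

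All these effective actions stop at two derivatives. They leave open how the agreement with ten dimensions continues, and whether a better ansatz could make the two-derivative theory exact. Kaluza-Klein (KK) exchange is expected to generate higher derivative terms [12]. For five dimensional brane worlds Kanno and Soda obtained curvature-squared corrections from the gradient expansion [13], and our method follows theirs and that of [7]. To our knowledge, these terms have not been computed for GKP compactifications.

In section 2 we isolate the mechanism in a linear model, which later turns out to be an exact sector of type IIB supergravity. In section 3 we treat the full nonlinear problem. We extend the agreement of [3] to a dynamical modulus at fourth order in derivatives, and show that the new term cannot be removed by a change of ansatz.

## 2 KK corrections in a soluble model

Let $\tilde{\mathcal M}_6$ be a compact manifold with metric $\tilde g_{mn}(y)$ and volume $V$, and write $\langle f\rangle=V^{-1}\int\sqrt{\tilde g}\,f$. We denote by $\tilde\nabla^{-2}$ the inverse Laplacian on functions of zero mean. For a smooth function $h_0(y)$ of zero mean, define

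$$
K=\tilde\nabla^{-2}h_0,\qquad \kappa=\langle|\tilde\nabla K|^2\rangle=-\langle h_0K\rangle . \tag{2.1}
$$

Thus $\kappa\ge0$, with equality only for $h_0=0$.

Consider a scalar $\chi(z_1,z_2,y)$ with action

$$
S=-\frac12\int d^2z\,\big\langle h\,(\partial_i\chi)^2+|\tilde\nabla\chi|^2\big\rangle,\qquad h=\sigma+h_0,\qquad \sigma=\beta z_1, \tag{2.2}
$$

where $\beta\ne0$ is constant and we restrict to the region $h>0$.

### 2.1 Higher dimensional equation of motion

With $\mathcal D\chi\equiv\partial_i(\sigma\partial_i\chi)$, the field equation is

$$
\tilde\nabla^2\chi+h_0\,\partial^2\chi+\mathcal D\chi=0 . \tag{2.3}
$$

Let $\chi_0=\langle\chi\rangle$, and count each $z$-derivative as a small parameter $\epsilon$. The nonconstant part of (2.3) gives $\chi=\chi_0-K\partial^2\chi_0+O(\epsilon^4)$. The average of (2.3) then becomes

$$
\mathcal D\chi_0+\kappa\,\partial^4\chi_0=O(\epsilon^6). \tag{2.4}
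$$

The expansion can terminate. Take

$$
f_4=z_2^4-3z_1^2z_2^2+\tfrac38z_1^4,\qquad f_2=\partial^2f_4=6z_2^2-\tfrac32z_1^2 .
$$

These satisfy $\mathcal Df_4=0$, $\partial^2f_2=9$ and $\mathcal Df_2=6\beta z_1$. Substitution shows that

$$
\chi=f_4-\frac{9\kappa}{\beta}z_1-Kf_2+9\,\tilde\nabla^{-2}(h_0K+\kappa)+6\beta z_1\tilde\nabla^{-2}K-6\beta^2\tilde\nabla^{-4}K \tag{2.5}
$$

solves (2.3) exactly. Its average $\chi_0=f_4-9\kappa z_1/\beta$ solves (2.4) with no remainder.

### 2.2 Lower dimensional effective description

Inserting $\chi=\chi_0-K\partial^2\chi_0$ into (2.2) and integrating by parts gives, through fourth order,

$$
S_{eff}=-\frac12\int d^2z\,\big[\sigma(\partial_i\chi_0)^2-\kappa(\partial^2\chi_0)^2\big]. \tag{2.6}
$$

Its equation of motion is (2.4).

### 2.3 Two incorrect descriptions

Setting $\chi=\chi_0$ in the action gives $\mathcal D\chi_0=0$. For $h_0\neq0$ this is violated by the exact solution (2.5), which has $\mathcal D\chi_0=-9\kappa$.

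Setting $\chi=\chi_0$ in the field equation gives the additional condition $\partial^2\chi_0=0$, which eliminates almost all solutions. This is the analogue of the restriction found in [5]. The excluded solutions of (2.4) are legitimate, but they excite massive modes.

## 3 KK reduction of type IIB supergravity with a dynamical modulus

We begin with the results. Let $\sigma+h_0(y)$ be the warp factor $e^{-4A}$ of a GKP background, and let $\kappa$ be given by (2.1). The effective action is

$$
S_{eff}=\frac{V}{2k_{10}^2}\int d^4x\sqrt{-g}\,\Big[\sigma R+\kappa\Big(R_{\mu\nu}R^{\mu\nu}-\frac13R^2\Big)\Big]. \tag{3.1}
$$

Up to the Euler density, the new term is $\kappa/2$ times the square of the Weyl tensor. The equations of motion are

$$
R=0,\qquad\Box\sigma=0,\qquad \sigma R_{\mu\nu}-\nabla_\mu\nabla_\nu\sigma+\kappa B_{\mu\nu}=0, \tag{3.2}
$$

$$
B_{\mu\nu}=\Box R_{\mu\nu}+2R_{\mu\rho\nu\lambda}R^{\rho\lambda}-\tfrac12g_{\mu\nu}Q,\qquad Q\equiv R_{\mu\nu}R^{\mu\nu}. \tag{3.3}
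$$

Counting four dimensional derivatives by $\epsilon$, we establish the following.

1. Every slowly varying ten dimensional solution, as defined in section 3.1, obeys (3.2) up to $O(\epsilon^6)$.
2. Every solution of (3.2) has an explicit lift that solves all ten dimensional equations up to $O(\epsilon^4)$. The lift solves the external Einstein equations, the trace of the internal ones, and the five-form Gauss law up to $O(\epsilon^6)$.
3. The two-derivative theory has a consistent, local, slowly varying lift if and only if $h_0=0$.

Nowhere is $h_0/\sigma$ assumed to be small.

### 3.1 Conventions

We use the Einstein frame conventions of [1], with $G=F_3-\tau H_3$ and $\tau_2={\rm Im}\,\tau$. The ten dimensional Einstein equations are

$$
\begin{aligned}
\mathsf R_{MN}={}&\frac{{\rm Re}\,\partial_M\tau\partial_N\bar\tau}{2\tau_2^2}+\frac{1}{4\tau_2}\Big({\rm Re}\,G_{MPQ}\bar G_N{}^{PQ}-\frac1{12}\mathsf g_{MN}G_{PQR}\bar G^{PQR}\Big)\\
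&+\frac1{96}F_{MPQRS}F_N{}^{PQRS}+k_{10}^2\Big(T_{MN}-\frac18\mathsf g_{MN}T\Big).
\end{aligned} \tag{3.4}
$$

The sources are D3 branes and O3 planes, with tension equal to charge and the worldvolume action used in [3]. We describe them by a smooth density $n$ of either sign. Point sources are discussed in section 3.4. The manifold $\tilde{\mathcal M}_6$ is a compact Calabi-Yau threefold with $b_1=0$.

Write the general metric as

$$
ds_{10}^2=h^{-1/2}\hat g_{\mu\nu}dx^\mu dx^\nu+h^{1/2}\tilde g_{mn}(dy^m+A^m_\mu dx^\mu)(dy^n+A^n_\nu dx^\nu), \tag{3.5}
$$

where all fields depend on $x$ and $y$. We fix the rescaling $(h,\hat g,\tilde g)\to(s^{-2}h,s^{-1}\hat g,s\tilde g)$ by requiring that $\det\hat g$ be independent of $y$ and that $\tilde g$ have constant volume $V$. The four dimensional fields are defined by

$$
\sigma=\langle h\rangle,\qquad g_{\mu\nu}=\langle\hat g_{\mu\nu}\rangle,\qquad \gamma_{\mu\nu}\equiv\hat g_{\mu\nu}-g_{\mu\nu}. \tag{3.6}
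$$

From now on, internal indices are contracted with $\tilde g$.

Write the internal part of $F_5$ as $-\tilde\star v$, where $v$ is a one-form. Self-duality gives the component $-h^{-2}v\wedge{\rm vol}(\hat g)$. Split the internal three-form as $G_++G_-$, with $\tilde\star G_\pm=\pm iG_\pm$. The internal component of the five-form Bianchi identity is the Gauss law

$$
\tilde\nabla^mv_m=-\rho,\qquad \rho=\frac{|G_+|^2-|G_-|^2}{12\tau_2}+2k_{10}^2T_3\,n . \tag{3.7}
$$

We also define

$$
w=h^{-2}(d_yh-v),\qquad I=\frac{|G_-|^2}{6\tau_2}. \tag{3.8}
$$

A GKP background has Ricci-flat $\tilde g$, constant $\tau$, $w=G_-=0$, and $h=\sigma+h_0$ with $-\tilde\nabla^2h_0=\rho$. We assume $h>0$. The symbols $h_0$, $K$ and $\kappa$ always refer to this background.

We call a solution *slowly varying* if it is a formal power series in $\epsilon$, with coefficients smooth in $\epsilon x$ and $y$, with fixed flux quanta, and such that:

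* The fields $h,\hat g,\tilde g,\tau,v,n$ and the internal $G$ are series in $\epsilon^2$. At zeroth order they are those of the background, with arbitrary $\sigma(x)$ and $g_{\mu\nu}(x)$.
* The field $A^m_\mu$, the brane velocities, and all remaining components of $G$ and $F_5$ are $O(\epsilon^3)$.

In other words, only $g_{\mu\nu}$ and $\sigma$ are excited at leading order, and everything else is free to respond. The mode of [8] has a mixed metric component linear in $\partial_\mu\sigma$. It is brought to the present form by $x^\mu\to x^\mu+K\partial^\mu\ln\sigma$.

### 3.2 Ten dimensional equations of motion

Through fourth order, $A^m_\mu$ enters $\mathsf R_{\mu\nu}$ and $\mathsf R_{mn}$ linearly, through $A_\mu\partial_\nu\sigma$ and $\nabla_\mu A_\nu$. By covariance only the symmetric part of the latter can appear. At any chosen point $x_0$, both $A_\mu$ and $\nabla_{(\mu}A_{\nu)}$ can be set to zero by $y\to y+\xi(x,y)$, with $\xi=O(\epsilon^2)$ and $\xi(x_0,y)=0$. This preserves $g$, $\sigma$ and the counting. We may therefore compute with a block diagonal metric.

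Introduce

$$
P_m=\tfrac12\hat g^{-1}\partial_m\hat g,\qquad\lambda_\mu=\tfrac12\tilde g^{-1}\partial_\mu\tilde g,\qquad\omega=\sqrt{\tilde g},\qquad\theta_\mu=\partial_\mu\ln\omega .
$$

Then ${\rm tr}P_m=0$ and $\langle\theta_\mu\rangle=0$. The Ricci components, derived in the Appendix, are

$$
\begin{aligned}
h\,\mathsf R_{\mu\nu}={}&h\hat R_{\mu\nu}-\hat\nabla_\mu\hat\nabla_\nu h-h\hat\nabla_\mu\theta_\nu-\theta_{(\mu}\partial_{\nu)}h-h\,{\rm tr}\lambda_\mu\lambda_\nu\\
&+\tfrac14\hat g_{\mu\nu}\big(\hat\Box h+\theta\cdot\partial h+\tilde\nabla^2\ln h\big)-\hat g_{\mu\rho}\tilde\nabla^mP_m{}^\rho{}_\nu,\\
\mathsf R_{mn}={}&\tilde R_{mn}-\tfrac14\tilde g_{mn}\tilde\nabla^2\ln h-\tfrac12h^{-2}\partial_mh\,\partial_nh-{\rm tr}P_mP_n\\
&-\tilde g_{mp}\,\omega^{-1}\hat\nabla^\mu\big[\omega\big(h\lambda_\mu{}^p{}_n+\tfrac14\partial_\mu h\,\delta^p_n\big)\big].
\end{aligned} \tag{3.9}
$$

The mixed form components, the brane velocities and $\partial_\mu\tau$ enter the corresponding stress tensors quadratically. Up to $O(\epsilon^6)$, (3.4) therefore gives

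$$
\begin{aligned}
h\,\mathsf R_{\mu\nu}&=-\tfrac14\hat g_{\mu\nu}\big[h^{-2}|v|^2+h^{-1}(\rho+I)\big],\\
\mathsf R_{mn}&=\frac{|v|^2\tilde g_{mn}-2v_mv_n}{4h^2}+\frac{\rho+I}{4h}\tilde g_{mn}+\frac{t_{mn}}{h}+\frac{{\rm Re}\,\partial_m\tau\partial_n\bar\tau}{2\tau_2^2}.
\end{aligned} \tag{3.10}
$$

Here $t_{mn}=\big({\rm Re}\,G_{mpq}\bar G_n{}^{pq}-\frac16\tilde g_{mn}|G|^2\big)/4\tau_2$ is traceless, and vanishes for ISD flux.

We form three combinations, dropping terms quadratic in $\lambda_\mu=O(\epsilon^3)$. The first is the trace-free (TF) external equation:

$$
\Big[h\hat R^\mu{}_\nu-\omega^{-1}\hat\nabla^\mu\hat\nabla_\nu(\omega h)+\tfrac12(\theta^\mu\partial_\nu h+\theta_\nu\partial^\mu h)\Big]^{\rm TF}=\tilde\nabla^mP_m{}^\mu{}_\nu . \tag{3.11}
$$

The second is the external trace, divided by $h$. We simplify it using $\tilde\nabla^2h+\rho=\tilde\nabla^m(h^2w_m)$, which is (3.7):

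$$
\hat R-\omega^{-1}\hat\Box\omega+\tilde\nabla^mw_m=-h|w|^2-h^{-2}I . \tag{3.12}
$$

The third is the internal trace, plus $\frac32$ times the external trace, minus $h$ times (3.12):

$$
\begin{aligned}
&\tfrac12h\hat R-\tfrac32\omega^{-1}\hat\Box(\omega h)+\tfrac12\theta\cdot\partial h-{\rm tr}P^mP_m+\tilde R-\tilde\nabla^m(hw_m)\\
&\qquad=\tfrac12h^2|w|^2+h^{-1}I+\frac{|\tilde\nabla\tau|^2}{2\tau_2^2}.
\end{aligned} \tag{3.13}
$$

For static fields, (3.12) is the familiar constraint of [1,3].

**Second order.** The right hand sides of (3.12) and (3.13) are $O(\epsilon^4)$. So is $\langle\tilde R\rangle$, because a Ricci-flat metric extremizes $\int\sqrt{\tilde g}\tilde R$. Averaging (3.11)–(3.13) gives

$$
R=O(\epsilon^4),\qquad\Box\sigma=O(\epsilon^4),\qquad\sigma R_{\mu\nu}-\nabla_\mu\nabla_\nu\sigma=O(\epsilon^4), \tag{3.14}
$$

as in [7]. At this order $\gamma$ is traceless, since its trace is independent of $y$ and has zero mean. The rest of (3.11) reads $\frac12\tilde\nabla^2\gamma_{\mu\nu}=h_0R_{\mu\nu}$, so

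$$
\gamma_{\mu\nu}=2KR_{\mu\nu}+O(\epsilon^4). \tag{3.15}
$$

By (3.12), $w$ is co-closed at this order. It is also closed, since the five-form Bianchi identity with four external legs gives $d_y(h^{-2}v)=O(\epsilon^4)$. As $b_1=0$, we obtain $w=O(\epsilon^4)$. In the Appendix we show that the remaining equations imply

$$
G_-,\ \partial_m\tau,\ \tilde R_{mn}=O(\epsilon^4),\qquad\langle\tilde R\rangle=O(\epsilon^6). \tag{3.16}
$$

**Fourth order.** The right hand sides of (3.12) and (3.13) are now negligible. Up to $O(\epsilon^6)$ we have

$$
\begin{gathered}
\langle\omega^{-1}\hat\nabla^\mu\hat\nabla_\nu(\omega h)\rangle=\nabla^\mu\nabla_\nu\sigma,\qquad\langle\omega^{-1}\hat\Box\omega\rangle=0,\\
\langle\theta_\mu\partial_\nu h\rangle=0,\qquad\langle\hat R\rangle=R .
\end{gathered} \tag{3.17}
$$

Indeed, the first two relations are exact with $\nabla$ in place of $\hat\nabla$. All the corrections are linear in $\gamma$ or $\theta$, with coefficients independent of $y$, and so they average to zero.

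Only the explicit factor $h_0$ in $h\hat R^\mu{}_\nu$, and the term quadratic in $P_m$, survive. By (3.14) and the contracted Bianchi identity, the leading term in (3.15) is transverse and traceless. The standard variation of the Ricci tensor then gives

$$
\hat R^\mu{}_\nu-R^\mu{}_\nu=-K\big(\Box R^\mu{}_\nu+2R^\mu{}_{\rho\nu\lambda}R^{\rho\lambda}\big)+O(\epsilon^6). \tag{3.18}
$$

Using (2.1), we find

$$
\langle h\hat R^\mu{}_\nu\rangle=\sigma R^\mu{}_\nu+\kappa B^\mu{}_\nu+\tfrac12\kappa Q\,\delta^\mu_\nu,\qquad\langle{\rm tr}P^mP_m\rangle=\kappa Q . \tag{3.19}
$$

The averages of (3.12), (3.13) and (3.11) are therefore, in this order,

$$
\begin{gathered}
R=0,\qquad\tfrac12(\sigma R+2\kappa Q)-\tfrac32\Box\sigma-\kappa Q=0,\\
\big[\sigma R_{\mu\nu}-\nabla_\mu\nabla_\nu\sigma+\kappa B_{\mu\nu}\big]^{\rm TF}=0,
\end{gathered} \tag{3.20}
$$

up to $O(\epsilon^6)$. These are equivalent to (3.2), which proves statement 1. The other moduli and the brane positions may move at order $\epsilon^2$, but they have dropped out.

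**The lift.** Keep $\tilde g$, $G$, $\tau$ and the sources at their background values. Set $A^m_\mu=0$ and

$$
h=\sigma(x)+h_0,\qquad F_5=d_yh^{-1}\wedge{\rm vol}(\hat g)-\tilde\star dh_0 . \tag{3.21}
$$

The magnetic part of $F_5$ is independent of $x$, and ${\rm vol}(\hat g)$ is independent of $y$. Hence the form, dilaton and brane equations reduce to those of the static background, and hold exactly. The Einstein equations become, without approximation,

$$
\begin{gathered}
h\hat R^\mu{}_\nu-\hat\nabla^\mu\hat\nabla_\nu\sigma+\tfrac14\delta^\mu_\nu\hat\Box\sigma=\tilde\nabla^mP_m{}^\mu{}_\nu,\\
\hat\nabla_\nu P_m{}^\nu{}_\mu=0,\qquad{\rm tr}P_mP_n+\tfrac14\tilde g_{mn}\hat\Box\sigma=0 .
\end{gathered} \tag{3.22}
$$

Given a solution of (3.2), take

$$
\hat g_{\mu\nu}=g_{\mu\rho}\big[\exp(2K\,{\rm Ric})\big]^\rho{}_\nu . \tag{3.23}
$$

Its determinant is $\det g$ because $R=0$, and $P_m=\partial_mK\,{\rm Ric}$. All of (3.22) then holds up to $O(\epsilon^4)$; the middle equation follows from the contracted Bianchi identity.

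To reach the next order, add four corrections of order $\epsilon^4$ and zero mean:

* an exact one-form $w=d_y\varphi$;
* a rescaling $\tilde g\to(1+f)\tilde g$, which preserves the ISD condition and gives $\tilde R=-5\tilde\nabla^2f$;
* a traceless term $\gamma_4$ in the exponent of (3.23);
* a shift $h_4$ of the warp factor.

Equations (3.12), (3.13), (3.11) and (3.7) are then successive Poisson equations for $\varphi$, $f$, $\gamma_4$ and $h_4$. The first three are solvable precisely when (3.20) holds. The last is solvable because the total charge vanishes. This proves statement 2.

We close this subsection with two comments.

* The model of section 2 is an exact sector of (3.22). Take $\sigma=\beta z_1$ and
$$
\hat g=-2dx^+dx^-+\chi(z,y)\,(dx^+)^2+dz_idz_i .
$$
Then $P_m{}^\mu{}_\nu=\frac12\partial_m\chi\,l^\mu l_\nu$, where $l=dx^+$ is null and covariantly constant. The last two equations in (3.22) hold identically, and the first is (2.3). Thus (2.5) gives an exact type IIB solution on each of our backgrounds. It has $B_{++}=-\frac92$ and satisfies (3.2) exactly.

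* The potential of an anti-brane can be included. Treat it as a probe at rest at $y_*$, with its tension counted as $O(\epsilon^4)$. It adds $4k_{10}^2T_3\,\delta^6(y-y_*)/\sqrt{\tilde g}$ to $I$. The first two equations in (3.20) become $R=U'(\sigma)$ and $\sigma R-3\Box\sigma=2U$, where
$$
U=\frac{4k_{10}^2T_3}{V\,(\sigma+h_0(y_*))}.
$$
This amounts to subtracting $U$ from the bracket in (3.1), and reproduces the known warped potential [6,7].

### 3.3 Four dimensional effective description

We now obtain (3.1) by integrating the ten dimensional action over $\tilde{\mathcal M}_6$. For the self-dual five-form we keep the magnetic part with doubled weight and omit the electric couplings, as in [6,10]. Section 3.2 made no use of this prescription.

Evaluate the action on (3.21), with $\sigma$ and $\hat g$ off shell. In units of $\sqrt{-\hat g}\sqrt{\tilde g}/2k_{10}^2$, the Einstein-Hilbert term obtained from (3.9) is

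$$
h\hat R-{\rm tr}P^mP_m-\tfrac32\hat\Box\sigma-\tfrac12\tilde\nabla^2\ln h-\tfrac12h^{-2}|\tilde\nabla h|^2 .
$$

The five-form contributes $-\frac12h^{-2}|\tilde\nabla h|^2$. The three-form and the sources contribute $-h^{-1}\rho=\tilde\nabla^2\ln h+h^{-2}|\tilde\nabla h|^2$. Dropping total derivatives, we are left with

$$
S=\frac{V}{2k_{10}^2}\int d^4x\sqrt{-\hat g}\,\big\langle h\hat R-{\rm tr}P^mP_m\big\rangle . \tag{3.24}
$$

Write $\hat g=g\exp\gamma$, with $\gamma=O(\epsilon^2)$ traceless and of zero mean. Through fourth order, and up to a total derivative, the average in (3.24) is

$$
\sigma R-\langle h_0\gamma^{\mu\nu}\rangle R_{\mu\nu}-\tfrac14\langle\tilde\nabla^m\gamma^{\mu\nu}\tilde\nabla_m\gamma_{\mu\nu}\rangle . \tag{3.25}
$$

The extremum is at $\gamma=2K\,{\rm Ric}^{\rm TF}$, where (3.25) equals $\sigma R+\kappa(Q-\frac14R^2)$. The shift $\sigma\to\sigma-\kappa R/12$, which vanishes on shell, gives (3.1).

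Varying $\sigma$ in (3.1) gives $R=0$. Varying the metric then gives

$$
\sigma R_{\mu\nu}-\nabla_\mu\nabla_\nu\sigma+g_{\mu\nu}\Box\sigma+\kappa B_{\mu\nu}=0,
$$

whose trace is $\Box\sigma=0$. These are the equations (3.2) that we found in ten dimensions.

It remains to show that the correction is not an artifact of the definitions (3.6). Pass to the Einstein frame metric $\sigma g_{\mu\nu}$, and set

$$
\phi=\sqrt{3/2}\,\ln\sigma,\qquad X=(\partial\phi)^2 .
$$

The $\kappa$ term is conformally invariant up to boundary terms, and the leading Einstein equation is $R_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi$. Terms proportional to this equation can be removed by a local redefinition of the metric. Through fourth order this leaves

$$
S_{eff}=\frac{V}{2k_{10}^2}\int d^4x\sqrt{-g}\,\Big[R-X+\frac23\kappa X^2\Big]. \tag{3.26}
$$

The sign of the quartic term is the one required by the positivity argument of [14].

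Suppose that a local covariant ansatz takes every solution of the two-derivative theory to a slowly varying ten dimensional solution, with the same $g$ and $\sigma$ at zeroth order. By statement 1, some local redefinition then takes every two-derivative solution to a solution of (3.26). On shell, its most general second order part is

$$
\delta g_{\mu\nu}=c_1\nabla_\mu\nabla_\nu\phi+c_2\,\partial_\mu\phi\,\partial_\nu\phi+c_3\,g_{\mu\nu}X,\qquad\delta\phi=c_4X, \tag{3.27}
$$

where the $c_i$ are functions of $\phi$. A diffeomorphism removes $c_1$.

Test (3.27) on a local solution with $\phi=\phi_*+\alpha x^1x^2+O(\alpha^2)$ and a metric that is flat up to $O(\alpha^2)$. The $\kappa$ terms in the field equations start at order $\alpha^3$. At order $\alpha^2$ we therefore need

$$
c_2\,\partial_\mu\partial_\rho\phi\,\partial_\nu\partial^\rho\phi+c_3\big(\partial_\mu\partial_\nu X+\tfrac12\eta_{\mu\nu}\Box X\big)=0,\qquad c_4\Box X=0 . \tag{3.28}
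$$

Here $\Box X=4\alpha^2$, so $c_4(\phi_*)=0$. The $33$ component gives $c_3(\phi_*)=0$, and the $11$ component then gives $c_2(\phi_*)=0$. Since $\phi_*$ is arbitrary, the redefinition (3.27) is trivial.

The scalar equation of (3.26) now requires $\kappa\nabla^\mu(X\partial_\mu\phi)=0$. At order $\alpha^3$ the left hand side is $4\kappa\alpha^3x^1x^2$. Hence $\kappa=0$, and so $h_0=0$.

Conversely, for $h_0=0$ the choice $\hat g=g$ reduces (3.22) exactly to the two-derivative equations. This proves statement 3.

### 3.4 Concluding remarks

The coefficient $\kappa$ measures the exchange of KK gravitons. Their wavefunctions obey $-\tilde\nabla^2\psi_j=m_j^2h\psi_j$ [15], and we normalize them by $\langle h\psi_j\psi_k\rangle=\delta_{jk}$. For a massive mode $\langle h\psi_j\rangle=0$, so

$$
m_j^2\langle hK\psi_j\rangle=-\langle h_0\psi_j\rangle=\sigma\langle\psi_j\rangle .
$$

Expanding $K$ in these modes gives the sum rule

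$$
\kappa=\sigma^2\sum_{m_j>0}\frac{\langle\psi_j\rangle^2}{m_j^2}. \tag{3.29}
$$

The masses and wavefunctions depend on the modulus, but the right hand side as a whole does not.

A warped throat provides an independent check. On a cone over $X_5$ with $h_0\simeq L^4/r^4$, one has $K\simeq-L^4/4r^2$. The throat therefore contributes

$$
\frac{V\kappa}{2k_{10}^2}\simeq\frac{L^8\,{\rm vol}(X_5)}{8k_{10}^2}\ln\frac{r_{UV}}{r_{IR}}=\frac{c}{8\pi^2}\ln\frac{r_{UV}}{r_{IR}}, \tag{3.30}
$$

where $c=\pi^2L^8{\rm vol}(X_5)/k_{10}^2$ is the central charge of the dual theory. For $X_5=S^5$ it equals $N^2/4$. The coefficient of the logarithm is that of the holographic Weyl anomaly, $\frac{c}{8\pi^2}(R_{\mu\nu}R^{\mu\nu}-\frac13R^2)$ [16].

Thus a long throat enhances $\kappa$ only logarithmically, although its KK modes are exponentially light. The same integral diverges at a point source, where a Weyl-squared counterterm is needed. This is why we used a smooth source density.

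Finally, we note the limits of the analysis. The derivative expansion is formal, and we have not studied its convergence. As in [3], the converse statement at the highest order concerns a subset of the ten dimensional equations. The rest include the equations of the other light fields, which we have not solved in general. Those fields are generally sourced at fourth order, because $\kappa$ depends on the brane positions and on the shape of $\tilde{\mathcal M}_6$. Statement 1 shows that their response does not alter (3.2). It would be interesting to allow the axionic partner of $\sigma$ to vary at leading order, and to compare the result with the four-derivative terms generated by $\alpha'$ corrections [17].

## Appendix

We first derive (3.9). For a block diagonal metric $a_{\mu\nu}dx^\mu dx^\nu+b_{mn}dy^mdy^n$, define $\mathcal K_m=\frac12a^{-1}\partial_ma$ and $\mathcal L_\mu=\frac12b^{-1}\partial_\mu b$. These are the mixed Christoffel symbols, and the definition of the Ricci tensor gives

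$$
\begin{aligned}
\mathsf R_{\mu\nu}={}&R_{\mu\nu}(a)-\nabla^{(a)}_\mu{\rm tr}\mathcal L_\nu-{\rm tr}\mathcal L_\mu\mathcal L_\nu-\frac{a_{\mu\rho}}{\sqrt{-\mathsf g}}\,\partial_m\big(\sqrt{-\mathsf g}\,b^{mn}\mathcal K_n{}^\rho{}_\nu\big),\\
\mathsf R_{\mu m}={}&\nabla^{(a)}_\nu\mathcal K_m{}^\nu{}_\mu-\partial_\mu{\rm tr}\mathcal K_m+\nabla^{(b)}_n\mathcal L_\mu{}^n{}_m-\partial_m{\rm tr}\mathcal L_\mu\\
&+\mathcal K_m{}^\nu{}_\mu\,{\rm tr}\mathcal L_\nu+\mathcal L_\mu{}^n{}_m\,{\rm tr}\mathcal K_n-2\mathcal K_n{}^\nu{}_\mu\mathcal L_\nu{}^n{}_m .
\end{aligned} \tag{A.1}
$$

The component $\mathsf R_{mn}$ follows from $\mathsf R_{\mu\nu}$ by exchanging the two blocks. In our case

$$
\mathcal K_m=P_m-\tfrac14\partial_m\ln h,\qquad\mathcal L_\mu=\lambda_\mu+\tfrac14\partial_\mu\ln h .
$$

The conformal transformation laws of $R(a)$ and $R(b)$ then give (3.9). For $\lambda_\mu=0$ we also find

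$$
\mathsf R_{\mu m}=\hat\nabla_\nu P_m{}^\nu{}_\mu-\tfrac12h^{-1}\partial_\mu\partial_mh,
$$

which was used in (3.22).

Next we prove (3.16). Since $w$ and $\Box\sigma$ are $O(\epsilon^4)$, equations (3.7), (3.9) and (3.10) give

$$
\tilde R_{mn}=h^{-1}t_{mn}+O(\epsilon^4). \tag{A.2}
$$

To the same accuracy, the three-form and dilaton equations contain no $x$-derivatives, and the electric five-form is $d_yh^{-1}\wedge{\rm vol}(\hat g)$. Together with (A.2), they are the Euler-Lagrange equations, at fixed $x$ and fixed $h$, of

$$
\mathcal W=\int d^6y\sqrt{\tilde g}\,\Big(-\tilde R+\frac{|\tilde\nabla\tau|^2}{2\tau_2^2}+h^{-1}I\Big). \tag{A.3}
$$

To see this, note that $\sqrt{\tilde g}\,I$ differs from $\sqrt{\tilde g}\,|G|^2/12\tau_2$ by the density of $H_3\wedge F_3$. That density is independent of $\tilde g$ and $\tau$, and its variation supplies the Chern-Simons term in the three-form equation.

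The background is a critical point of $\mathcal W$ for every $h$. The order $\epsilon^2$ deformation preserves the flux classes and solves the linearized equations. The second variation of $\mathcal W$ along it therefore vanishes.

The last two terms in (A.3) contribute nonnegative squares to this second variation. For the first term, decompose

$$
\delta\tilde g=s+\mathcal L_\xi\tilde g+f\tilde g,
$$

with $s$ transverse and traceless and $\mathcal L_\xi$ a Lie derivative. The trace of (A.2) gives $\tilde\nabla^2f=0$, so $f$ is constant. Only $s$ contributes, through a positive multiple of $\int\sqrt{\tilde g}\,s\cdot\Delta_Ls$. The Lichnerowicz operator $\Delta_L$ is nonnegative on any compact manifold with a spin cover admitting a nonzero parallel spinor ([18], Theorem 1.1). This includes Calabi-Yau manifolds.

All three contributions must therefore vanish separately. This gives $G_-=\partial_m\tau=\tilde R_{mn}=0$ at order $\epsilon^2$.

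Finally, join the background metric to $\tilde g$ by a straight line. Along it the Einstein tensor is $O(\epsilon^4)$ and the tangent vector is $O(\epsilon^2)$. Integrating the first variation of $\int\sqrt{\tilde g}\tilde R$ along this line gives $\langle\tilde R\rangle=O(\epsilon^6)$.
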